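\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[A short proof of Lyapunov instability]{A short proof of Lyapunov
instability for KAM stable Hamiltonians with two degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F. Trujillo proved that every $\omega\in\R^2$ with $\omega_1\omega_2<0$ is the
frequency vector of a Lyapunov unstable elliptic equilibrium of a flat,
Gevrey-smooth, arbitrarily small perturbation of a Kolmogorov non-degenerate
analytic integrable Hamiltonian. He also proved the analogous statement for
invariant tori with any non-zero rotation vector.

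We give a short, self-contained proof of both theorems. The integrable
Hamiltonian is $\langle\omega,R\rangle/(1+R_1)$, and the perturbation is a sum
of resonant terms, each one localized in its own interval of energies.
\end{abstract}

\maketitle

\section{Introduction}

A non-resonant elliptic equilibrium that satisfies Kolmogorov's non-degeneracy
condition is \emph{KAM stable}: it is a density point of a union of invariant
tori. In two degrees of freedom, isoenergetic non-degeneracy makes these tori
confine the nearby orbits, and the equilibrium is then Lyapunov stable
\cite{Arnold,SM}. In higher dimension there is no such confinement. Unstable
examples were given by R.~Douady \cite{Douady} in the smooth category and by
B.~Fayad \cite{Fayad} in the analytic one; see \cite{FPSS} for a recent density
result in five or more degrees of freedom.

F.~Trujillo \cite{Trujillo} showed that, already in two degrees of freedom,
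Kolmogorov's condition does not imply Lyapunov stability. The purpose of this
note is to give a simpler proof of his two results, Theorems \ref{thm:torus}
and \ref{thm:point} below. We keep his strategy: take an integrable Hamiltonian
whose level sets are straight lines, and make orbits drift along a sequence of
these lines that have rational slope and approach the origin. The drift along
one such line goes back to J.~Moser \cite{Moser} and N.~Nekhoroshev
\cite{Nekhoroshev}; see also \cite{BK}. The simplification comes from three
changes.

First, the integrable Hamiltonian is a quotient of two affine functions. Its
level lines and its Hessian can be read off from the formula, so it does not
have to be constructed by inverting an auxiliary diffeomorphism.

Second, we cut off in the value of this Hamiltonian, and we choose the size of
each term of the perturbation last, by the usual diagonal argument. The
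supports are then automatically disjoint. We need no bound on the order of the
resonances, and no derivative estimate that is uniform from one term to the
next.

Third, near the equilibrium we perturb by the polynomials
$\operatorname{Im}(z_1^pz_2^q)$, which are smooth across the planes $z_j=0$.
This removes the second family of cut-off functions in \cite{Trujillo} and all
the estimates on the singular polar change of coordinates. These polynomials
are a classical source of instability for resonant equilibria. We borrow them
from Fayad \cite{Fayad}, who moves $\omega_1$ onto a sequence of resonances by
means of an additional action variable. Here the energy plays that role.

With these changes, both theorems follow from the same two statements, Lemma
\ref{lem:drift} and Proposition \ref{prop:glue}. The only fact about Gevrey
functions that we use is proved in the appendix from Cauchy's inequalities.

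\section{Setting and notations}

\subsection{Flows near an equilibrium}
We write points of $\R^4$ as $(x,y)$, and set $z_j=x_j+iy_j$ and
$I=(I_1,I_2)$, where $I_j=|z_j|^2/2$. The symplectic form is
$\sum_j dx_j\wedge dy_j$, and Hamilton's equations are
$\dot x=\partial_yH$, $\dot y=-\partial_xH$. If
$H=h(I)+\mathcal O^5(x,y)$, the origin is an elliptic fixed point with
\emph{frequency vector} $\nabla h(0)$. This fixed point, and the function $h$,
are called \emph{Kolmogorov non-degenerate} if $\det\partial^2h(0)\neq0$.

\subsection{Action-angle coordinates}
Let $\T=\R/2\pi\Z$. On $\T^2\times\R^2$ we use coordinates $(\theta,R)$, the
form $\sum_j d\theta_j\wedge dR_j$ and the equations
$\dot\theta=\partial_RH$, $\dot R=-\partial_\theta H$. We put
$|R|=|R_1|+|R_2|$ and $\T_0=\T^2\times\{0\}$. If $H=h(R)+\mathcal O^2(R)$, then
$\T_0$ is invariant and carries the linear flow with \emph{rotation vector}
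$\nabla h(0)$.

A fixed point or an invariant torus is \emph{Lyapunov unstable} if it has a
neighbourhood that is left by orbits starting arbitrarily close to it.

\subsection{Function spaces}
Let $\Omega$ be an open subset of $\R^4$ or of $\T^2\times\R^2$, and let $s>1$.
The Gevrey class $\G^s(\Omega)$ is the vector space of smooth real functions
$f$ such that, for each compact $K\subset\Omega$, there are $c,\rho>0$ with
\[
\sup_K|\partial^\alpha f|\le c\,\rho^{|\alpha|}(\alpha!)^s
\qquad\text{for all multi-indices }\alpha .
\]
A function is \emph{flat} on a set if it vanishes there together with all its
derivatives.

\section{Unstable invariant tori}\label{sec:torus}

We begin with the action-angle version, which is Theorem 3.1 of
\cite{Trujillo}.

\begin{thm}\label{thm:torus}
Let $\sigma>0$ and $\omega\in\R^2\setminus\{0\}$. There are a Kolmogorov
non-degenerate analytic function $h$ near $0\in\R^2$, and a function $f$ of
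class $\G^{1+\sigma}$ near $\T_0$ and flat on $\T_0$, with the following
property. For every $\epsilon>0$, the torus $\T_0$ is invariant, has rotation
vector $\omega$, and is Lyapunov unstable for
\[
H_\epsilon(\theta,R)=h(R)+\epsilon f(\theta,R).
\]
\end{thm}

\subsection{Drift along resonant lines}\label{sec:drift}
After exchanging the indices if necessary, we assume $\omega_2\neq0$. On the
half-plane $D=\{R\in\R^2: R_1>-1\}$ define
\begin{equation}\label{eq:h}
h(R)=\frac{\langle\omega,R\rangle}{1+R_1}
=\langle\omega,R\rangle-\omega_1R_1^2-\omega_2R_1R_2+\mathcal O^3(R).
\end{equation}
This is the function that the construction of \cite{Trujillo} would associate
with the affine path of frequencies $t\mapsto(\omega_1-t\omega_2,\omega_2)$. It
is analytic, and the expansion shows that
\begin{equation}\label{eq:jet}
h(0)=0,\qquad \nabla h(0)=\omega,\qquad
\det\partial^2h(0)=-\omega_2^2\neq0 .
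\end{equation}

Take any $k_n=(p_n,q_n)\in\Z^2$, $n\ge1$, with $p_n\geq1$ and with $q_n/p_n$
strictly decreasing to $-\omega_1/\omega_2$. Set
\[
r_n=\frac{q_n}{p_n}+\frac{\omega_1}{\omega_2}>0,\qquad
E_n=\omega_2r_n=\frac{\langle\omega,k_n\rangle}{p_n}.
\]
The numbers $E_n$ are non-zero, pairwise distinct, and tend to $0$. Consider
the rays
\[
L_n=\{\ell_n(\tau):\tau>0\}\subset D,\qquad \ell_n(\tau)=(0,r_n)+\tau k_n .
\]
Since $\langle\omega,\ell_n(\tau)\rangle=E_n(1+\tau p_n)$, the function
$h\circ\ell_n$ is constant and equal to $E_n$. Differentiating in $\tau$, we
obtain
\begin{equation}\label{eq:res}
h=E_n\quad\text{and}\quad\langle k_n,\nabla h\rangle=0\qquad\text{on }L_n .
\end{equation}

\begin{lem}\label{lem:drift}
Suppose that, on a neighbourhood of $\T^2\times L_n$,
\[
H(\theta,R)=h(R)-A(R)\sin\langle k_n,\theta\rangle ,
\]
where $A$ is smooth and $A>0$ on $L_n$. Then for every $M>0$ the Hamiltonian
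$H$ has an orbit segment $(\theta(t),R(t))$, $0\le t\le t_*$, contained in
$\T^2\times L_n$, with $|R(0)|\le2r_n$ and $|R(t_*)|>M$.
\end{lem}

\begin{proof}
Choose $0<a<b$ with $|\ell_n(a)|\le2r_n$ and $|\ell_n(b)|>M$. The solution of
$\dot\tau=A(\ell_n(\tau))$, $\tau(0)=a$, reaches $b$ at a finite time $t_*>0$,
because $A\circ\ell_n$ has a positive minimum on $[a,b]$. Put
\[
R(t)=\ell_n(\tau(t)),\qquad \theta(t)=\int_0^t\nabla h(R(s))\,ds .
\]
By \eqref{eq:res}, $\langle k_n,\theta(t)\rangle=0$ for all $t\in[0,t_*]$.
Along this curve we therefore have
\[
\partial_RH=\nabla h(R)=\dot\theta,\qquad
-\partial_\theta H=A(R)\,k_n=\dot R ,
\]
so the curve is an orbit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:torus}}
We need a single perturbation to which Lemma \ref{lem:drift} applies for every
$n$. It is provided by the next proposition, whose proof we postpone to Section
\ref{sec:glue}.

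\begin{prop}\label{prop:glue}
Let $\sigma>0$, let $u,P_1,P_2,\dots$ be real analytic functions on $\Omega$,
and let $(E_n)_{n\ge1}$ be pairwise distinct non-zero real numbers tending to
$0$. There are $f\in\G^{1+\sigma}(\Omega)$, flat on $\{u=0\}$, and smooth
functions $\chi_n:\R\to\R$ with $\chi_n(E_n)>0$, such that for every $n$
\[
f=\chi_n(u)\,P_n\qquad\text{on a neighbourhood of }\{u=E_n\}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Take $h$ as in \eqref{eq:h}, and let $f$ be given by Proposition
\ref{prop:glue} for
\[
\Omega=\T^2\times D,\qquad u=h(R),\qquad P_n=-\sin\langle k_n,\theta\rangle .
\]
By \eqref{eq:jet}, $h$ is Kolmogorov non-degenerate, $f$ is flat on $\T_0$, and
$\T_0$ is invariant for $H_\epsilon$ with rotation vector $\omega$. By
\eqref{eq:res}, Lemma \ref{lem:drift} applies to $H_\epsilon$ for every
$\epsilon>0$ and every $n$, with $A=\epsilon\chi_n(h)$. Since $r_n\to0$, the
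torus $\T_0$ is Lyapunov unstable.
\end{proof}

\begin{remark}
Here $A$ is constant on $L_n$, so the actions drift linearly, as in
\cite{Trujillo}: $R(t)=R(0)+t\epsilon\chi_n(E_n)k_n$ for all $t\ge0$.
\end{remark}

\subsection{Proof of Proposition \ref{prop:glue}}\label{sec:glue}
Fix an integer $m>1/\sigma$, and let $\psi$ be the standard smooth function
\begin{equation}\label{eq:psi}
\psi(t)=\exp(-t^{-m})\ \text{ for }t>0,\qquad \psi(t)=0\ \text{ for }t\le0 .
\end{equation}
Each $E_n$ is an isolated point of $\{0,E_1,E_2,\dots\}$. Hence there are
pairwise disjoint intervals $[a_n,b_n]\subset\R\setminus\{0\}$ with
$a_n<E_n<b_n$. Define
\[
g_n=\psi\big((u-a_n)(b_n-u)\big)\,P_n .
\]
This function vanishes outside $\{a_n<u<b_n\}$, and it belongs to
$\G^{1+1/m}(\Omega)$ by Lemma \ref{lem:gevrey}.

Let $K_1\subset K_2\subset\cdots$ be compact subsets of $\Omega$ whose
interiors cover $\Omega$. Since $1/m<\sigma$, the quantity
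$\rho^{|\alpha|}(\alpha!)^{1/m-\sigma}$ is bounded in $\alpha$ for every
$\rho>0$. Thus
\[
M_n=\sup_\alpha\,(\alpha!)^{-1-\sigma}\sup_{K_n}|\partial^\alpha g_n|<\infty .
\]
Set
\[
f=\sum_{n\ge1}c_ng_n,\qquad c_n=\frac{2^{-n}}{1+M_n}.
\]
For $n\geq N$ we have $|c_n\partial^\alpha g_n|\le2^{-n}(\alpha!)^{1+\sigma}$
on $K_N$, and the finitely many terms with $n<N$ lie in
$\G^{1+\sigma}(\Omega)$. So the series converges locally uniformly with all its
derivatives, and $f\in\G^{1+\sigma}(\Omega)$.

Every $g_n$ vanishes near $\{u=0\}$, so $f$ is flat on this set. On the open
set $\{a_n<u<b_n\}$ all terms but the $n$-th vanish, so there
$f=\chi_n(u)P_n$ with $\chi_n(t)=c_n\psi\big((t-a_n)(b_n-t)\big)$. Finally,
$\chi_n(E_n)>0$. \qed

\section{Unstable elliptic equilibria}

We turn to the main result of \cite{Trujillo}, stated there as Theorem 4.1.

\begin{thm}\label{thm:point}
Let $\sigma>0$ and let $\omega\in\R^2$ satisfy $\omega_1\omega_2<0$. There are
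an analytic function $h$ near $0\in\R^2$, and a function $\overline f$ of class
$\G^{1+\sigma}$ near $0\in\R^4$ and flat at $0$, with the following property.
For every $\epsilon>0$, the origin is a Kolmogorov non-degenerate elliptic
fixed point with frequency vector $\omega$, and is Lyapunov unstable, for
\[
\overline H_\epsilon(x,y)=h(I(x,y))+\epsilon\overline f(x,y).
\]
\end{thm}

The idea is to apply Proposition \ref{prop:glue} directly in Cartesian
coordinates. Polar coordinates are used only to follow the orbits, and these
never meet the planes $z_j=0$.

\subsection{Proof of Theorem \ref{thm:point}}
We keep $h$, $k_n$, $r_n$, $E_n$ and $L_n$ from Section \ref{sec:drift}. The
sign condition gives $q_n/p_n>-\omega_1/\omega_2>0$. Hence $q_n\ge1$, and $L_n$
lies in the open quadrant $\R_+^2=\{R_1>0,\ R_2>0\}$.

Since $I_1\ge0$, the function $h\circ I$ is analytic on $\R^4$. Let
$\overline f\in\G^{1+\sigma}(\R^4)$ be given by Proposition \ref{prop:glue} for
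\[
\Omega=\R^4,\qquad u=h\circ I,\qquad
P_n=\operatorname{Im}\big(z_1^{p_n}z_2^{q_n}\big).
\]
By \eqref{eq:jet}, $\overline f$ is flat at $0$, and the origin is a Kolmogorov
non-degenerate elliptic fixed point of $\overline H_\epsilon$ with frequency
vector $\omega$.

Define $T:\T^2\times\R_+^2\to\R^4$ by $z_j=\sqrt{2R_j}\,e^{-i\theta_j}$. This
is a diffeomorphism onto $\{z_1z_2\ne0\}$ with
$dx_j\wedge dy_j=d\theta_j\wedge dR_j$. It therefore sends orbits of
$\overline H_\epsilon\circ T$ to orbits of $\overline H_\epsilon$. Moreover
$I\circ T=R$, so by \eqref{eq:res} we have, near $\T^2\times L_n$,
\begin{gather*}
\overline H_\epsilon\circ T(\theta,R)=h(R)-A(R)\sin\langle k_n,\theta\rangle,\\
A(R)=\epsilon\,\chi_n(h(R))\,(2R_1)^{p_n/2}(2R_2)^{q_n/2}.
\end{gather*}
The function $A$ is smooth on $\R_+^2$ and positive on $L_n$, so Lemma
\ref{lem:drift} applies. For every $\epsilon>0$, every $n$ and every $M>0$, it
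gives an orbit of $\overline H_\epsilon$ that starts in $\{I_1+I_2\le2r_n\}$
and reaches $\{I_1+I_2>M\}$. Since $r_n\to0$, the origin is Lyapunov unstable.
\qed

\begin{remark}
The proof gives slightly more than the statement. The Hamiltonian
$\overline H_\epsilon$ is defined on all of $\R^4$, and orbits starting
arbitrarily close to the origin leave any given ball in forward time.
\end{remark}

\section{Appendix: A Gevrey estimate}

The following lemma is classical. We include a proof so that the note depends
on no other result about Gevrey classes.

\begin{lem}\label{lem:gevrey}
Let $m\ge1$ be an integer and let $\psi$ be given by \eqref{eq:psi}. If $v$ and
$P$ are real analytic on $\Omega$, then $g=\psi(v)P$ belongs to
$\G^{1+1/m}(\Omega)$.
\end{lem}

\begin{proof}
The function $g$ is smooth, and by the chain rule it is flat on $\{v\le0\}$.
Fix a compact set $K\subset\Omega$. There are $r,B>0$ such that, for every
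$\xi\in K$, the functions $v$ and $P$ extend holomorphically to the polydisc
$|\zeta-\xi|_{\max}\le r$ and satisfy there
\[
|P(\zeta)|\le B,\qquad |v(\zeta)-v(\xi)|\le B\,|\zeta-\xi|_{\max}.
\]
Choose $0<\eta<1/B$ so small that $\eta\max_K|v|\le r$ and that
$\operatorname{Re}(w^{-m})\ge1/2$ for all complex $w$ with $|w-1|\le B\eta$.

Let $\xi\in K$ with $d=v(\xi)>0$, and put $t=d^{-m}/2$. On the polydisc of
radius $\eta d$ about $\xi$ we have $|v/d-1|\le B\eta$. Hence
$P\exp(-v^{-m})$ is a holomorphic extension of $g$ to this polydisc, bounded by
$Be^{-t}$. With $j=|\alpha|$, Cauchy's inequalities give
\[
|\partial^\alpha g(\xi)|\le B\,\alpha!\,\eta^{-j}\,d^{-j}e^{-t}.
\]
Using $t^je^{-t}\le j!$ and $j!\le4^j\alpha!$, we get
\[
\big(d^{-j}e^{-t}\big)^m=(2t)^je^{-mt}\le2^jj!\le8^j\alpha! .
\]
Therefore $|\partial^\alpha g|\le B\,(8/\eta)^{|\alpha|}(\alpha!)^{1+1/m}$ on
$K$.
\end{proof}

\end{document}
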